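\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asm}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\title{The multi-marginal Sinkhorn algorithm:\\ stability and sharp exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sinkhorn algorithm solves entropic optimal transport problems with $m$ marginals by correcting one marginal at a time. For bounded costs it is known to converge exponentially fast. When $m\geq 3$, however, the known contraction factor for general costs is $1-e^{-O(1/\eps)}$, where $\eps$ is the regularization parameter. We show that the dependence on $\eps$ is polynomial, and we determine the exponent. Suppose that all marginals but one have bounded log-densities on convex bodies, and that the cost has smoothness of order $s\in(0,2]$. Then every sweep after the first contracts the duality gap by a factor $1-\Omega(\eps^{2/s})$, with a constant that is polynomial in $m$. The same holds for sufficiently fine discretizations of the marginals, uniformly in the number of atoms. For the Coulomb cost, which is unbounded, we obtain the factor $1-\Omega(\eps)$. These results follow from a stability estimate for approximate scalings. We show by examples that the exponent $2/s$ is optimal, and that a second exceptional marginal can make the convergence exponentially slow.
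\end{abstract}

\section{Introduction}
Let $\mu_1,\ldots,\mu_m$, with $m\geq 2$, be probability measures on Polish spaces $X_1,\ldots,X_m$. Let $\mu$ be their product, and let $c:X_1\times\cdots\times X_m\to[0,\infty]$ be a measurable cost. Given $\eps>0$, the \emph{entropic multi-marginal transport problem} is to minimize
\begin{equation}\label{eq:primal}
\int c\,d\pi+\eps\KL(\pi\,|\,\mu)
\end{equation}
over all probability measures $\pi$ with marginals $\mu_1,\ldots,\mu_m$. This is a scaling problem for the kernel $e^{-c/\eps}$, in the following sense.

\begin{defn}[Multi-marginal scaling]
For a tuple $u=(u_1,\ldots,u_m)$ of bounded measurable functions $u_i:X_i\to\R$, called \emph{potentials}, put
\[
d\pi^u=\exp\Big(\sum_{i=1}^m u_i(x_i)-\frac{c(x)}{\eps}\Big)\,d\mu .
\]
We say that $u$ \emph{scales} the kernel if the $i$th marginal $\pi^u_i$ of $\pi^u$ equals $\mu_i$ for every $i$.
\end{defn}

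We write $X_{-i}$ and $\mu_{-i}$ for the products over all indices other than $i$, and $c(x_i,y)$ for the cost at $x_i\in X_i$, $y\in X_{-i}$. The \emph{Sinkhorn update} $S_iu$ replaces $u_i$ by
\begin{equation}\label{eq:update}
-\log\int\exp\Big(\sum_{j\neq i}u_j(y_j)-\frac{c(x_i,y)}{\eps}\Big)\,d\mu_{-i}(y),
\end{equation}
which makes the $i$th marginal correct. The \emph{Sinkhorn algorithm} starts from $u^0=0$ and performs the sweeps $u^{k+1}=S_m\cdots S_1u^k$. Other bounded starting points can be absorbed into the cost.

The algorithm goes back to Deming and Stephan~\cite{DS} and to Sinkhorn~\cite{Sinkhorn}, and it became a standard tool of computational optimal transport after~\cite{Cuturi,BCCNP}. Problems with three or more marginals arise for Wasserstein barycenters~\cite{AC} and, with the Coulomb cost, in density functional theory~\cite{BCN}; see the survey~\cite{Pass}. In these applications $\eps$ is small, so the dependence of the convergence rate on $\eps$ is essential.

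For $m=2$, Hilbert's projective metric gives a contraction factor $1-e^{-O(1/\eps)}$ for bounded costs~\cite{FL}. Chizat, Delalande and Va\v{s}kevi\v{c}ius~\cite{CDV} replaced this by a polynomial dependence. For a semiconcave cost and one marginal with bounded log-density on a convex set they obtained $1-\Omega(\eps^2)$, and in some cases, such as a log-concave marginal with the bilinear cost, they obtained $1-\Omega(\eps)$. Further two-marginal results appear in~\cite{CCGT}, and recent iteration bounds for matrices appear in~\cite{He1,He2}.

Less is known for $m\geq 3$. For bounded costs, well-posedness was established in~\cite{CL} and convergence of the algorithm in~\cite{DMG}. Carlier~\cite{Carlier} proved exponential convergence with a contraction factor $1-e^{-O(m\|c\|_\infty/\eps)}$; see~\cite{EL} for more general constraints. The bounds of~\cite{LHCJ} are polynomial in $1/\eps$, but they give only polynomial decay in the number of iterations. To our knowledge, it has remained open whether the multi-marginal algorithm has a contraction factor that is polynomial in $\eps$ for general costs. We also know of no exponential convergence result for the multi-marginal Coulomb cost.

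This work answers both questions. We first show that potentials which scale the kernel approximately are close to the exact ones, with constants polynomial in $m$ and $1/\eps$; see Theorem~\ref{thm:stability} in Section~\ref{sec:stability}. We then deduce a contraction of the duality gap at every sweep; see Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. Corollary~\ref{cor:smooth} gives the factor $1-\Omega(\eps^{2/s})$ for costs of smoothness $s$, with continuous or discretized marginals, and Corollary~\ref{cor:coulomb} treats the Coulomb cost. Section~\ref{sec:examples} shows that the exponent $2/s$ cannot be improved. We have not tried to optimize the dependence on $m$ or the numerical constants.

\section{Main results}

\subsection{Stability of the potentials}\label{sec:stability}
Throughout, we assume that there is a finite $c_0>0$ such that
\begin{equation}\label{eq:c0}
\int c(x_i,y)\,d\mu_{-i}(y)\leq c_0\qquad\text{for all $i$ and all $x_i\in X_i$.}
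\end{equation}
For a bounded cost one may take $c_0=\|c\|_\infty$. We put
\[
a=\frac{c_0}{\eps},\qquad B=(m+1)a,\qquad \Phi(u)=\sum_{i=1}^m\int u_i\,d\mu_i+1-\int d\pi^u .
\]
The concave function $\Phi$ is the dual objective of~\eqref{eq:primal}, divided by $\eps$. We call $u$ \emph{admissible} if $\pi^u$ is a probability measure, $\Phi(u)\geq 0$, and
\begin{equation}\label{eq:adm}
-ma\leq u_i-\int u_i\,d\mu_i\leq a\qquad\text{for all }i.
\end{equation}
In particular, admissible potentials satisfy $\osc u_i:=\sup u_i-\inf u_i\leq B$.

\begin{lem}[Boundedness of the potentials]\label{lem:bounded}
The tuple $S_10$ is admissible, and each $S_i$ preserves admissibility. Moreover, $\Phi$ has an admissible maximizer $u^*$, which satisfies $S_iu^*=u^*$ for all $i$ and $\Phi(u^*)\leq a$. The measure $\pi^*=\pi^{u^*}$ is the unique minimizer of~\eqref{eq:primal}.
\end{lem}

Bounds of this kind are standard (see~\cite{DMG,Carlier} for bounded costs). We include a proof in Section~\ref{sec:pf-bounded} because $c$ may be unbounded. For admissible $u$, the \emph{duality gap} is
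\[
\Delta(u)=\Phi(u^*)-\Phi(u)=\KL(\pi^*\,|\,\pi^u).
\]
We measure the failure of $u$ to scale the kernel by
\[
H(u)=\max_i h(\pi_i^u,\mu_i),\qquad\text{where}\quad h(P,Q)^2=\int\big(\sqrt{dP}-\sqrt{dQ}\,\big)^2 .
\]

Our hypothesis asks that the cost, after a truncation, be within $\eps$ of a semiconcave function of a convex parameter.

\begin{defn}[Regular index]\label{def:regular}
Let $M\in(0,\infty]$, $\kappa\geq 1$ and $D,r>0$. The index $i$ is \emph{$(M,\kappa,D,r)$-regular} if there exist
\begin{enumerate}
\item[(i)] a convex body $\Omega$ of diameter at most $D$ in some Euclidean space, and a probability measure $\rho$ on $\Omega$ with density $\theta e^{-V}$, where $V:\Omega\to\R$ is convex and $0<\sup\theta\leq\kappa\inf\theta$;
\item[(ii)] a measurable map $T:\Omega\to X_i$ that sends $\rho$ to $\mu_i$;
\item[(iii)] a measurable function $\widetilde c:\Omega\times X_{-i}\to\R$ such that, for every $y\in X_{-i}$, the function $z\mapsto\widetilde c(z,y)-\eps|z|^2/r^2$ is concave and
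\[
\big|\min\{c(Tz,y),M\}-\widetilde c(z,y)\big|\leq\eps\qquad\text{for all }z\in\Omega.
\]
\end{enumerate}
\end{defn}

\begin{asm}\label{asm}
The indices $1,\ldots,m-1$ are $(M,\kappa,D,r)$-regular, and
\begin{equation}\label{eq:K}
M\geq 2mc_0+\eps\log(32m^2K),\qquad\text{where}\quad K=42\kappa\Big(2+\frac{(m+1)c_0}{\eps}+\frac{D^2}{r^2}\Big).
\end{equation}
\end{asm}

The marginal $\mu_m$ is arbitrary, and any other index could serve as the exceptional one. For bounded costs we will take $M=\infty$, in which case the inequality in~\eqref{eq:K} is automatic.

\begin{thm}[Stability under approximate scaling]\label{thm:stability}
Under Assumption~\ref{asm}, every admissible $u$ satisfies
\[
\Delta(u)\leq 300\,m^2K\,H(u)^2,\qquad\qquad \sum_{i=1}^m\sqrt{\Var_{\mu_i}(u_i-u_i^*)}\leq 150\,m^2K\,H(u).
\]
\end{thm}

The proof is in Section~\ref{sec:pf-stability} and has two steps. The first is a variance inequality for a regular index whose marginal is exactly correct (Lemma~\ref{lem:variance}). It comes from Pr\'ekopa's theorem. This use of the theorem is due to Delalande~\cite{Delalande} and to Chizat, Delalande and Va\v{s}kevi\v{c}ius~\cite{CDV}, and is related to the work of Delalande and M\'erigot~\cite{DM}. We show that the inequality survives a perturbation of the cost of size $\eps$, as well as a truncation. This is what admits non-smooth costs, atoms and singularities. For two marginals and Lipschitz costs, a related quadratic growth estimate was obtained by Stromme~\cite{Stromme} from a Poincar\'e inequality.

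The second step deals with the fact that at a given iterate only one marginal is correct. We apply the first step to each of $S_1u,\ldots,S_{m-1}u$ and solve the resulting system of inequalities. The oscillation $B$ of the potentials enters this system only through terms that are quadratic in $H(u)$ or already dominated by $K$. Hence it does not cost a further power of $\eps$.

\subsection{Exponential convergence}\label{sec:rate}
Let $\Delta_k=\Delta(u^k)$ be the duality gap after $k\geq1$ sweeps.

\begin{thm}[Contraction of the duality gap]\label{thm:rate}
Under Assumption~\ref{asm}, we have $\Delta_1\leq c_0/\eps$ and
\[
\Delta_{k+1}\leq\Big(1-\frac{1}{300\,m^3K}\Big)\Delta_k\qquad\text{for all }k\geq 1.
\]
\end{thm}

The proof is in Section~\ref{sec:pf-rate}. It follows that $\KL(\pi^*\,|\,\pi^{u^k})\leq\delta$ as soon as $k\geq 1+300\,m^3K\log(c_0/(\eps\delta))$. The constant $K$ does not depend explicitly on the dimension.

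To apply the theorem, we say that a function $g$ on a convex body $\Omega$ is \emph{$(s,L)$-semiconcave}, where $0<s\leq 2$ and $L>0$, if for every $z\in\Omega$ there is a vector $p$ such that
\begin{equation}\label{eq:semiconcave}
g(x)\leq g(z)+p\cdot(x-z)+L|x-z|^s\qquad\text{for all }x\in\Omega.
\end{equation}
This includes H\"older and Lipschitz functions ($s\leq 1$), functions with H\"older gradient ($1<s\leq2$), and semiconcave functions in the usual sense ($s=2$).

\begin{cor}[Bounded costs]\label{cor:smooth}
For $i<m$, let $X_i$ be a convex body with a measure $\rho_i$ as in Definition~\ref{def:regular}(i). Let $X_m$ be compact and $\mu_m$ arbitrary. Let $c\geq 0$ be finite, continuous, and $(s,L)$-semiconcave in each of the variables $x_1,\ldots,x_{m-1}$. Suppose that for each $i<m$ the marginal $\mu_i$ is the image of $\rho_i$ under a measurable map $T_i:X_i\to X_i$ with
\begin{equation}\label{eq:mesh}
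|c(T_iz,y)-c(z,y)|\leq\eps/2\qquad\text{for all }z\in X_i,\ y\in X_{-i}.
\end{equation}
Then Theorems~\ref{thm:stability} and~\ref{thm:rate} hold with $c_0=\|c\|_\infty$ and
\[
K=42\kappa\Big(2+\frac{(m+1)\|c\|_\infty}{\eps}+D^2\Big(\frac{L}{\eps}\Big)^{2/s}\Big).
\]
\end{cor}

Taking $T_i$ to be the identity gives the continuous case. For example, the contraction factor is $1-\Omega(\eps)$ for the barycenter cost $\sum_{j<k}|x_j-x_k|^2$, and $1-\Omega(\eps^2)$ for any Lipschitz cost. Even for $m=2$, the first of these improves on the factor $1-\Omega(\eps^2)$ obtained in~\cite{CDV} for a marginal with bounded log-density.

For a Lipschitz cost, condition~\eqref{eq:mesh} also holds when $\mu_i$ is obtained by collapsing to a point each cell of a partition whose mesh is a small multiple of $\eps$. The rate is then uniform in the number of atoms. Empirical measures are covered as well. Indeed, consider a density bounded above and below on a convex body in $\R^d$, $d\geq3$. With high probability there is a map that sends it to the empirical measure of $n$ independent samples and moves every point by $O((\log n/n)^{1/d})$~\cite{GTS}.

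\begin{cor}[Coulomb cost]\label{cor:coulomb}
Let $X_1=\cdots=X_m$ be a convex body in $\R^3$, let the marginals have densities bounded above and below by positive constants, and let $c(x)=\sum_{j<k}|x_j-x_k|^{-1}$. Then there is $\gamma>0$, independent of $\eps$, such that
\[
\Delta_{k+1}\leq(1-\gamma\eps)\Delta_k\qquad\text{for all $k\geq 1$ and $0<\eps\leq1$.}
\]
For a fixed body and fixed bounds on the densities, $1/\gamma$ is at most polynomial in $m$.
\end{cor}

Both corollaries are proved in Section~\ref{sec:pf-cor}.

\section{Examples}\label{sec:examples}
We now test these results on a family of problems for which the rate can be computed. Let $X_i=[0,1]$ for all $i$, and let $\|x\|$ be the distance from $x$ to the nearest integer. Let $\mu_3,\ldots,\mu_m$ be Lebesgue measure. Let $\mu_1=\mu_2=\sigma$, where $\sigma$ is either Lebesgue measure or the uniform measure on $\{0,1/n,\ldots,(n-1)/n\}$ with $n\geq2$. For $0<s\leq 2$ and $\eps,\tau\in(0,1]$, define
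\[
c(x)=\|x_1-x_2\|^s+\tau\eps\,(1+\cos2\pi x_2),\qquad\quad
\lambda=\frac{\int\cos(2\pi x)\,e^{-\|x\|^s/\eps}\,d\sigma(x)}{\int e^{-\|x\|^s/\eps}\,d\sigma(x)} .
\]
This cost is at most $3$ and is $(s,22)$-semiconcave in each variable. To see the latter, note that $\|x\|^s$ is the minimum of the integer translates of $|x|^s$, each of which is $(s,2)$-semiconcave, and that the second term contributes at most $2\pi^2$ to $L$.

\begin{prop}[Sharpness]\label{prop:sharp}
If $\lambda\neq0$, then $\lim_{\tau\to0}\Delta_{k+1}/\Delta_1=\lambda^{4k}$ for every $k\geq1$. Moreover:
\begin{enumerate}
\item[(a)] if $\sigma$ is Lebesgue measure, then $1-\lambda\leq 2\pi^2\,\dfrac{\Gamma(3/s)}{\Gamma(1/s)}\,\eps^{2/s}$;
\item[(b)] if $\sigma$ has $n$ atoms, $s=1$ and $n\eps\leq1$, then $1-\lambda\leq 220\,n^{-2}e^{-1/(n\eps)}$.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:pf-sharp}. Part (a) shows that the exponent $2/s$ in Corollary~\ref{cor:smooth} is optimal for every $m\geq2$ and every $s\in(0,2]$. Part (b) with $n=2$ shows that two exceptional marginals can make the convergence exponentially slow in $1/\eps$. For general $n$, it shows that a polynomial rate requires a mesh of size $O(\eps\log(1/\eps))$. Thus the mesh size allowed by~\eqref{eq:mesh} is optimal up to a logarithmic factor.

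\section{Proofs}
We write $C=c/\eps$. We use three standard facts about $h$: it is a metric, it does not increase on passing to marginals, and $h^2\leq\KL$.

\subsection{Proof of Lemma~\ref{lem:bounded}}\label{sec:pf-bounded}
Let $u$ be bounded and put $u'=S_iu$. Jensen's inequality and~\eqref{eq:c0} bound $u_i'$ from above, and $C\geq0$ bounds it from below:
\begin{equation}\label{eq:jensen}
-\sum_{j\neq i}\sup u_j\ \leq\ u_i'\ \leq\ a-\sum_{j\neq i}\int u_j\,d\mu_j .
\end{equation}
In particular, $u'$ is bounded. With $\ell=u_i'-u_i$ we have $d\pi_i^u=e^{-\ell}d\mu_i$ and $d\pi^{u'}=e^{\ell}d\pi^u$. Therefore
\begin{equation}\label{eq:gain}
\Phi(u')-\Phi(u)=\int(\ell-1+e^{-\ell})\,d\mu_i\geq0,
\end{equation}
with equality only if $\ell=0$ almost everywhere.

Since $\pi^{u'}$ is a probability measure, $\Phi(u')=\sum_j\int u_j'\,d\mu_j$. The upper bound in~\eqref{eq:jensen} then reads $u_i'-\int u_i'\,d\mu_i\leq a-\Phi(u')$. Integrating it gives $\Phi(u')\leq a$, and if $\Phi(u)\geq0$ it gives the upper bound in~\eqref{eq:adm} for $u_i'$. If all the other potentials satisfy that upper bound, then the lower bound in~\eqref{eq:jensen} gives
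\[
u_i'-\int u_i'\,d\mu_i\geq-\Phi(u')-(m-1)a\geq-ma .
\]
As $\Phi(0)\geq0$, this shows that $S_10$ is admissible and that the updates preserve admissibility. It also shows that two sweeps turn any bounded $u$ with $\Phi(u)\geq0$ into an admissible tuple.

Consequently $\Phi$ has an admissible maximizing sequence. After adding constants with sum zero, we may assume that $\int u_i\,d\mu_i=0$ for $i\geq2$, and then the sequence is uniformly bounded. On the set of tuples bounded by a given constant, $\Phi$ is concave and continuous in $\prod_iL^2(\mu_i)$, hence weakly upper semicontinuous. So a weak limit point $u^*$ is a maximizer. By~\eqref{eq:gain}, each update changes $u^*$ only on a null set. After making these changes we have $S_iu^*=u^*$ everywhere for all $i$, and $u^*$ is admissible because it is unchanged by two sweeps.

Finally, for every $\pi$ with the prescribed marginals and a finite value of~\eqref{eq:primal}, that value equals $\eps\KL(\pi\,|\,\pi^*)+\eps\Phi(u^*)$. Hence $\pi^*$ is the unique minimizer. \qed

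\subsection{Lemmas supporting the proof of Theorem~\ref{thm:stability}}
For admissible $u$, put
\[
f_i=u_i^*-u_i,\qquad F(x)=\sum_{i=1}^mf_i(x_i),\qquad\sigma_i=\sqrt{\Var_{\mu_i}f_i},\qquad S=\sum_{i=1}^m\sigma_i .
\]
Then $d\pi^*=e^Fd\pi^u$ and $\osc f_i\leq2B$. We also use the symmetrized gap
\begin{equation}\label{eq:J}
J(u)=\KL(\pi^*\,|\,\pi^u)+\KL(\pi^u\,|\,\pi^*)=\sum_{i=1}^m\int f_i\,d(\mu_i-\pi_i^u).
\end{equation}

\begin{lem}[Elementary estimates]\label{lem:elementary}
Let $u$ be admissible and write $H=H(u)$. Then:
\begin{enumerate}
\item[(a)] $\Delta(u)\leq J(u)\leq2HS+2mBH^2$;
\item[(b)] $\sigma_m\leq\sum_{i<m}\sigma_i+\sqrt{2m(1+B)\Delta(u)}$;
\item[(c)] for every $i$, the function $\ell=(S_iu)_i-u_i$ satisfies $\|\ell\|_{L^2(\mu_i)}\leq2(1+B)H$;
\item[(d)] for every $i$, we have $J(S_iu)\leq4HS+8mBH^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P,Q$ be probability measures with densities $p,q$, and let $f$ be bounded. Center $f$ under $P$, so that $|f|\leq\osc f$. The identity $p-q=2\sqrt p\,(\sqrt p-\sqrt q)-(\sqrt p-\sqrt q)^2$ and the Cauchy--Schwarz inequality give
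\begin{equation}\label{eq:hellinger}
\Big|\int f\,d(P-Q)\Big|\leq2h(P,Q)\sqrt{\Var_Pf}+h(P,Q)^2\osc f .
\end{equation}
Applying this to each term of~\eqref{eq:J} proves (a).

For (b), note that $\int e^{-F}d\pi^*=1$. Hence $\inf F\leq0$, and so $F\leq\osc F\leq2mB$. Since $e^{-x}-1+x\geq x^2/(2+x_+)$ for all real $x$,
\[
\Delta(u)=\int(e^{-F}-1+F)\,d\pi^*\geq\frac{\Var_{\pi^*}F}{2+2mB}.
\]
Now use $f_m=F-\sum_{i<m}f_i$ and the triangle inequality for the standard deviation under $\pi^*$, whose marginals are the $\mu_i$.

For (c), we have $\int e^{-\ell}d\mu_i=1$ and $\osc\ell\leq2B$, so $\ell\leq2B$. The inequality $|1-e^{-x}|\geq|x|/(1+x_+)$ at $x=\ell/2$ gives $|\ell|\leq2(1+B)|1-e^{-\ell/2}|$. It remains to observe that $\int(1-e^{-\ell/2})^2d\mu_i=h(\pi_i^u,\mu_i)^2$.

For (d), put $u'=S_iu$. Since $d\pi^{u'}=e^\ell d\pi^u$ and $\ell$ depends only on $x_i$,
\begin{equation}\label{eq:step}
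h(\pi^{u'},\pi^u)=h(\mu_i,\pi_i^u).
\end{equation}
Thus $h(\pi_j^{u'},\mu_j)\leq2H$ for all $j$. In the expression~\eqref{eq:J} for $J(u')$, the $i$th term vanishes and the functions $f_j$ with $j\neq i$ are the same as for $u$. Applying~\eqref{eq:hellinger} to these terms proves (d).
\end{proof}

The next lemma is the only place where regularity is used. It relies on Pr\'ekopa's theorem~\cite{Prekopa}: if $W$ is a convex function on $\Omega\times I$, where $\Omega$ is a convex body and $I$ is an interval, then $t\mapsto-\log\int_\Omega e^{-W(z,t)}dz$ is convex on $I$.

\begin{lem}[Variance inequality]\label{lem:variance}
Suppose that Assumption~\ref{asm} holds. Let $i<m$, and let $u$ be admissible with $S_iu=u$. Then
\[
\sigma_i^2\leq K\,J(u)+\frac{1}{16m^2}\sum_{j\neq i}\sigma_j^2 .
\]
\end{lem}

\begin{proof}
Write $\nu=\mu_{-i}$. For $y\in X_{-i}$ and $t\in[0,1]$, put
\[
v(y)=\sum_{j\neq i}f_j(y_j),\qquad g_t(y)=\sum_{j\neq i}u_j(y_j)+tv(y),\qquad\Psi(x,t)=\log\int e^{g_t(y)-C(x,y)}\,d\nu(y).
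\]
Let $P_{x,t}$ be the probability measure $e^{g_t-C(x,\cdot)-\Psi(x,t)}\nu$. Since $v$ is bounded, $\partial_t\Psi=\int v\,dP_{x,t}$ and $\partial_t^2\Psi=\Var_{P_{x,t}}v$.

Both $u$ and $u^*$ are fixed by $S_i$. Hence $\Psi(\cdot,0)=-u_i$ and $\Psi(\cdot,1)=-u_i^*$, and $P_{x,0}$, $P_{x,1}$ are the conditional laws of $\pi^u$, $\pi^*$ given $x_i=x$. It follows that
\begin{equation}\label{eq:path}
f_i=-\int_0^1\partial_t\Psi(\cdot,t)\,dt,\qquad\qquad\int_0^1\!\!\int\partial_t^2\Psi\,d\mu_i\,dt=\int v\,d(\pi^*-\pi^u)=J(u).
\end{equation}
We will show that, for every $t$,
\begin{equation}\label{eq:goal}
\Var_{\mu_i}(\partial_t\Psi)\leq K\int\partial_t^2\Psi\,d\mu_i+\frac{\Var_\nu v}{16m^2}.
\end{equation}
Since $\Var_\nu v=\sum_{j\neq i}\sigma_j^2$ and the variance is convex, the lemma follows by integrating~\eqref{eq:goal} over $t$ and using~\eqref{eq:path}.

\smallskip\noindent\emph{Step 1: replacing the cost.}
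Take $\Omega,\rho,T,\widetilde c$ from Definition~\ref{def:regular}, and put $b=M/\eps$. Define $\overline\Psi(x,t)$ and $\overline P_{x,t}$ as above, with $\min\{C,b\}$ in place of $C$. Define $\widetilde\Psi(z,t)$ and $\widetilde P_{z,t}$ with $\widetilde c(z,\cdot)/\eps$ in place of $C(x,\cdot)$.

Let $G_t=\int g_t\,d\nu$. By~\eqref{eq:adm} for $u$ and $u^*$, we have $g_t\leq G_t+(m-1)a$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:range}
G_t-a\leq\Psi\leq\overline\Psi\leq G_t+(m-1)a .
\end{equation}
In particular, $P_{x,t}\leq e^{ma}\nu$. Since $e^{-\min\{C,b\}}\leq e^{-C}+e^{-b}$, we also have $\overline P_{x,t}\leq P_{x,t}+e^{ma-b}\nu$. By Definition~\ref{def:regular}(iii),
\begin{equation}\label{eq:compare}
|\widetilde\Psi(z,t)-\overline\Psi(Tz,t)|\leq1,\qquad\qquad\widetilde P_{z,t}\leq e^2\big(P_{Tz,t}+e^{ma-b}\nu\big).
\end{equation}

Now fix $t$ and define
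\[
R(z)=\int\big(v-\partial_t\Psi(Tz,t)\big)^2\,d\widetilde P_{z,t}.
\]
Then
\begin{equation}\label{eq:R1}
\partial_t^2\widetilde\Psi(z,t)\leq R(z),\qquad\qquad\big(\partial_t\widetilde\Psi(z,t)-\partial_t\Psi(Tz,t)\big)^2\leq R(z).
\end{equation}
The bound $P_{x,t}\leq e^{ma}\nu$ implies that $(\partial_t\Psi-\int v\,d\nu)^2\leq e^{ma}\Var_\nu v$, and hence that $\int(v-\partial_t\Psi)^2d\nu\leq2e^{ma}\Var_\nu v$. So~\eqref{eq:compare} yields
\begin{equation}\label{eq:R2}
R(z)\leq e^2\Big(\partial_t^2\Psi(Tz,t)+2e^{2ma-b}\Var_\nu v\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: applying Pr\'ekopa's theorem.}
Choose $z_0\in\Omega$ and let $\Theta(z,t)=\widetilde\Psi(z,t)+|z-z_0|^2/r^2$. For every $y$, the function
\[
(z,t)\mapsto g_t(y)-\frac{\widetilde c(z,y)}{\eps}+\frac{|z-z_0|^2}{r^2}
\]
is the sum of an affine function of $t$ and a convex function of $z$. By H\"older's inequality, $\Theta$ is therefore jointly convex. By~\eqref{eq:range} and~\eqref{eq:compare}, its oscillation in $z$ is at most
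\[
A:=2+B+D^2/r^2 .
\]

Apply Pr\'ekopa's theorem to $V+\Theta/A$. Let $w$ be the probability measure on $\Omega$ with density proportional to $e^{-V-\Theta(\cdot,t)/A}$. The second derivative of the resulting convex function of $t$ is $A^{-1}\int\partial_t^2\widetilde\Psi\,dw-A^{-2}\Var_w(\partial_t\widetilde\Psi)$. Thus
\[
\Var_w(\partial_t\widetilde\Psi)\leq A\int\partial_t^2\widetilde\Psi\,dw .
\]
The density $d\rho/dw$ is proportional to $\theta e^{\Theta/A}$, so the ratio of its supremum to its infimum is at most $e\kappa$. Using the first inequality in~\eqref{eq:R1}, we obtain
\[
\Var_\rho(\partial_t\widetilde\Psi)\leq e\kappa A\int R\,d\rho .
\]

\smallskip\noindent\emph{Step 3: returning to the original cost.}
Since $T$ sends $\rho$ to $\mu_i$, the last display and the second inequality in~\eqref{eq:R1} give
\[
\Var_{\mu_i}(\partial_t\Psi)\leq\big(\sqrt{e\kappa A}+1\big)^2\int R\,d\rho .
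\]
As $\kappa A\geq2$, we have $e^2(\sqrt{e\kappa A}+1)^2\leq42\kappa A=K$. Hence~\eqref{eq:R2} gives
\[
\Var_{\mu_i}(\partial_t\Psi)\leq K\int\partial_t^2\Psi\,d\mu_i+2Ke^{2ma-b}\Var_\nu v .
\]
By~\eqref{eq:K}, $2Ke^{2ma-b}\leq1/(16m^2)$. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}\label{sec:pf-stability}
Write $H=H(u)$ and $Q=HS+mBH^2$. By Lemma~\ref{lem:elementary}(a) and (d),
\begin{equation}\label{eq:Q}
\Delta(u)\leq2Q,\qquad\qquad J(S_iu)\leq8Q\quad\text{for all }i.
\end{equation}
Fix $i<m$. The tuple $S_iu$ is admissible, is fixed by $S_i$, and agrees with $u$ in every coordinate other than $i$. Applying Lemma~\ref{lem:variance} to it, and then Lemma~\ref{lem:elementary}(c), we get
\[
\sigma_i\leq\sqrt{8KQ}+\frac{S}{4m}+2(1+B)H .
\]
Sum this over $i<m$ and add Lemma~\ref{lem:elementary}(b). The result is
\[
S\leq2m\sqrt{8KQ}+\frac S2+4m(1+B)H+2\sqrt{m(1+B)Q}.
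\]
Since $1+B\leq K/42$ and $m\geq2$, it follows that
\begin{equation}\label{eq:S}
S\leq12\,m\sqrt{KQ}+\tfrac15\,mKH .
\end{equation}

If $H=0$, then $Q=0$, and both assertions follow from~\eqref{eq:Q} and~\eqref{eq:S}. Otherwise, substituting~\eqref{eq:S} into the definition of $Q$ gives
\[
Q\leq12\,mH\sqrt{KQ}+\tfrac14\,mKH^2 .
\]
The number $q=\sqrt Q/(mH\sqrt K)$ thus satisfies $q^2\leq12q+1/8$, so $q\leq12.1$. By~\eqref{eq:Q}, we obtain $\Delta(u)\leq2q^2m^2KH^2\leq300\,m^2KH^2$. By~\eqref{eq:S}, we obtain $S\leq(12q+0.1)\,m^2KH\leq150\,m^2KH$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}\label{sec:pf-rate}
By Lemma~\ref{lem:bounded}, all tuples produced by the algorithm are admissible, and $\Delta_1\leq\Phi(u^*)\leq a$.

Fix $k\geq1$. Let $\pi^{(0)}=\pi^{u^k}$, and let $\pi^{(j)}$ be the measure obtained after the first $j$ updates of the next sweep. By~\eqref{eq:gain}, the $j$th update decreases the gap by $d_j=\KL(\mu_j\,|\,\pi_j^{(j-1)})$. By~\eqref{eq:step}, we have $h(\pi^{(j)},\pi^{(j-1)})\leq\sqrt{d_j}$. The $i$th marginal of $\pi^{(i)}$ is $\mu_i$, and therefore
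\[
h(\p^{\,}_{}\hspace{0pt}\pi_i^{(0)},\mu_i)\leq h(\pi^{(0)},\pi^{(i)})\leq\sum_{j\leq i}\sqrt{d_j}\leq\Big(m\sum_{j=1}^md_j\Big)^{1/2}.
\]
In other words, $H(u^k)^2\leq m(\Delta_k-\Delta_{k+1})$. Theorem~\ref{thm:stability} now gives $\Delta_k\leq300\,m^3K(\Delta_k-\Delta_{k+1})$, which is the claim. \qed

\subsection{Proofs of Corollaries~\ref{cor:smooth} and~\ref{cor:coulomb}}\label{sec:pf-cor}
We start with an approximation. Let $g(z,y)$ be continuous on $\Omega\times Y$, with $Y$ compact, and suppose that it is $(s,L)$-semiconcave in $z$. Put
\[
r=(\eps/L)^{1/s},\qquad G(z,y)=g(z,y)-\eps|z|^2/r^2 .
\]
Since $t^s\leq1+t^2$ for $t\geq0$, we have $L|x-z|^s\leq\eps+\eps|x-z|^2/r^2$. So~\eqref{eq:semiconcave} shows that for every $z$ and $y$, the function $G(\cdot,y)$ lies below an affine function whose value at $z$ is $G(z,y)+\eps$. The concave envelope $\widehat G(\cdot,y)$ of $G(\cdot,y)$ therefore satisfies $G\leq\widehat G\leq G+\eps$. By Carath\'eodory's theorem and compactness, $\widehat G$ is jointly upper semicontinuous, hence measurable. Consequently the function $\widetilde g=\widehat G+\eps|z|^2/r^2-\eps/2$ satisfies
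\begin{equation}\label{eq:approx}
|g-\widetilde g|\leq\eps/2,\qquad\text{and}\qquad z\mapsto\widetilde g(z,y)-\eps|z|^2/r^2\ \text{ is concave.}
\end{equation}

For Corollary~\ref{cor:smooth}, apply this to $g=c$ in each variable $x_i$ with $i<m$. By~\eqref{eq:mesh} and~\eqref{eq:approx}, these indices are $(\infty,\kappa,D,r)$-regular. Thus Assumption~\ref{asm} holds with the stated value of $K$.

For Corollary~\ref{cor:coulomb}, note first that~\eqref{eq:c0} holds with $c_0=O(m^2)$, because $|x|^{-1}$ is locally integrable in $\R^3$ and the densities are bounded. For finite $M$, the function $g=\min\{c,M\}$ is continuous. We claim that it is $(2,8M^3)$-semiconcave in each variable.

Fix the other variables $y_j$ and a point $z$. If $c(z,y)\geq M$, then~\eqref{eq:semiconcave} holds with $p=0$. Otherwise the distances $\delta_j=|z-y_j|$ satisfy $\sum_j\delta_j^{-1}\leq M$, and $p=\nabla_zc(z,y)$ satisfies $|p|\leq M^2$. We distinguish two cases.
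\begin{itemize}
\item If $|x-z|\leq1/(2M)$, then on the segment from $z$ to $x$ the Hessian of $c(\cdot,y)$ has norm at most $\sum_j2(\delta_j/2)^{-3}\leq16M^3$. So~\eqref{eq:semiconcave} follows from Taylor's theorem.
\item If $|x-z|>1/(2M)$, then the right-hand side of~\eqref{eq:semiconcave} is at least $6M^3|x-z|^2\geq M$.
\end{itemize}
This proves the claim.

By~\eqref{eq:approx}, every index is $(M,\kappa,D,r)$-regular with $r^2=\eps/(8M^3)$. Here $T$ is the identity, $V=0$, and $\kappa$ is the ratio of the bounds on the densities. For $\eps\leq1$ this gives
\[
K\leq\frac{K_0(M)}{\eps},\qquad\text{where}\quad K_0(M)=42\kappa\big(2+(m+1)c_0+8M^3D^2\big).
\]
Since $\eps\log(1/\eps)\leq1$, the condition in~\eqref{eq:K} holds for all $\eps\leq1$ as soon as
\[
M\geq2mc_0+1+\log\big(32m^2K_0(M)\big).
\]
This is satisfied by some $M=O(m^3)$ that does not depend on $\eps$. Theorem~\ref{thm:rate} gives the result with $1/\gamma=300\,m^3K_0(M)$. \qed

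\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:pf-sharp}
Let $\varphi(x)=\cos2\pi x$. The second term of the cost depends only on $x_2$, so it can be absorbed into $u_2$. The measures $\pi^{u^k}$ and the gaps $\Delta_k$ are therefore those of the algorithm for the cost $\|x_1-x_2\|^s$, started from $u_2=-\tau(1+\varphi)$ with all other potentials equal to zero.

For this cost, translation invariance modulo one shows that the optimal potentials are constant. Under $\pi^*$ we have
\[
\mathbb E[\varphi(x_2)\,|\,x_1]=\lambda\varphi(x_1),\qquad\qquad\mathbb E[\varphi(x_1)\,|\,x_2]=\lambda\varphi(x_2).
\]
The potentials $u_3,\ldots,u_m$ remain constant throughout. Expanding~\eqref{eq:update} to first order in $\tau$ shows that, up to additive constants and uniformly on the support of $\sigma$,
\[
u_1^k=\tau\lambda^{2k-1}\varphi+O(\tau^2),\qquad\qquad u_2^k=-\tau\lambda^{2k}\varphi+O(\tau^2).
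\]
With $G_k=u_1^k(x_1)+u_2^k(x_2)$, it follows that
\[
\Delta_k=\log\int e^{G_k}d\pi^*-\int G_k\,d\pi^*=\frac{\tau^2}{2}\,\lambda^{4k-2}(1-\lambda^2)\int\varphi^2d\sigma+O(\tau^3).
\]
Since $0<|\lambda|<1$, this gives the stated limit.

To bound $1-\lambda$, we use $1-\cos2\pi x\leq2\pi^2\|x\|^2$. In case (a), the second moment of the probability density proportional to $e^{-|x|^s/\eps}$ on $[-1/2,1/2]$ is at most that of the corresponding density on $\R$. The latter equals $\eps^{2/s}\Gamma(3/s)/\Gamma(1/s)$. In case (b), we keep only the atom at $0$ in the denominator and use $n\eps\leq1$ to get
\[
1-\lambda\leq\frac{4\pi^2}{n^2}\sum_{j\geq1}j^2e^{-j/(n\eps)}\leq\frac{4\pi^2}{n^2}\,e^{-1/(n\eps)}\sum_{j\geq1}j^2e^{1-j}\leq\frac{220}{n^2}\,e^{-1/(n\eps)}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AC} M. Agueh and G. Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.}, 43, 2011.
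\bibitem{BCCNP} J.-D. Benamou, G. Carlier, M. Cuturi, L. Nenna, and G. Peyr\'e. Iterative Bregman projections for regularized transportation problems. \emph{SIAM J. Sci. Comput.}, 37, 2015.
\bibitem{BCN} J.-D. Benamou, G. Carlier, and L. Nenna. A numerical method to solve multi-marginal optimal transport problems with Coulomb cost. In \emph{Splitting Methods in Communication, Imaging, Science, and Engineering}. Springer, 2016.
\bibitem{Carlier} G. Carlier. On the linear convergence of the multimarginal Sinkhorn algorithm. \emph{SIAM J. Optim.}, 32, 2022.
\bibitem{CL} G. Carlier and M. Laborde. A differential approach to the multi-marginal Schr\"odinger system. \emph{SIAM J. Math. Anal.}, 52, 2020.
\bibitem{CCGT} A. Chiarini, G. Conforti, G. Greco, and L. Tamanini. A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm. Preprint, 2024.
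\bibitem{CDV} L. Chizat, A. Delalande, and T. Va\v{s}kevi\v{c}ius. Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings. arXiv:2407.01202.
\bibitem{Cuturi} M. Cuturi. Sinkhorn distances: lightspeed computation of optimal transport. In \emph{Advances in Neural Information Processing Systems}, 2013.
\bibitem{Delalande} A. Delalande. Nearly tight convergence bounds for semi-discrete entropic optimal transport. In \emph{AISTATS}, 2022.
\bibitem{DM} A. Delalande and Q. M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.}, 172, 2023.
\bibitem{DS} W. E. Deming and F. F. Stephan. On a least squares adjustment of a sampled frequency table when the expected marginal totals are known. \emph{Ann. Math. Statist.}, 11, 1940.
\bibitem{DMG} S. Di Marino and A. Gerolin. An optimal transport approach for the Schr\"odinger bridge problem and convergence of Sinkhorn algorithm. \emph{J. Sci. Comput.}, 85, 2020.
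\bibitem{EL} S. Eckstein and A. Lakhal. Exponential convergence of general iterative proportional fitting procedures. Preprint, 2025.
\bibitem{FL} J. Franklin and J. Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra Appl.}, 114/115, 1989.
\bibitem{GTS} N. Garc\'ia Trillos and D. Slep\v{c}ev. On the rate of convergence of empirical measures in $\infty$-transportation distance. \emph{Canad. J. Math.}, 67, 2015.
\bibitem{He1} K. He. Dimension-free Sinkhorn for optimal transport: bypassing extremal costs. arXiv:2604.03787.
\bibitem{He2} K. He. Global Sinkhorn convergence and spectral stability of matrix scaling. arXiv:2611.08963.
\bibitem{LHCJ} T. Lin, N. Ho, M. Cuturi, and M. I. Jordan. On the complexity of approximating multimarginal optimal transport. \emph{J. Mach. Learn. Res.}, 23, 2022.
\bibitem{Pass} B. Pass. Multi-marginal optimal transport: theory and applications. \emph{ESAIM Math. Model. Numer. Anal.}, 49, 2015.
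\bibitem{Prekopa} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34, 1973.
\bibitem{Sinkhorn} R. Sinkhorn. A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Ann. Math. Statist.}, 35, 1964.
\bibitem{Stromme} A. J. Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. arXiv:2306.03398.
\end{thebibliography}

\end{document}
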